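\documentclass[oneside]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title[Multiple mixing and forbidden configurations]{Multiple mixing in the alternating group,\\ and forbidden configuration problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{configuration} is a tuple $H=(g_1,\ldots,g_s)$ of distinct elements of $A_n$. A family $\cF\subset A_n$ is \emph{$H$-free} if it contains no tuple $(ag_1b,\ldots,ag_sb)$ with $a,b\in A_n$. Forbidding one configuration is far less restrictive than forbidding an intersection size, a matching or a sunflower.

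We find the order of magnitude of the largest $H$-free family for every configuration whose members pairwise agree on at most $n^{1-\zeta}$ points. If the $g_i$ all agree on exactly $t-1$ points, the answer is $\Theta_{s,t,\zeta}((n-t)!)$, and every $H$-free family is essentially covered by a few $t$-stars. When $s\ge4$ and the $g_i$ are disjoint perfect matchings whose union has no short cycle, we determine the extremal families exactly for large $n$. Their density is $(\lfloor s^2/4\rfloor+o(1))/n$.

The main ingredient is a mixing theorem of all orders. If the $g_i$ pairwise agree on $o(n)$ points, then the random permutations $ag_1b,\ldots,ag_sb$ are asymptotically independent when tested against products of bounded functions, whatever relations the $g_i$ satisfy. A dense model lemma extends this to quasiregular families of arbitrary polynomial density.
\end{abstract}
\maketitle

\section{Introduction}

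A Tur\'an-type problem asks how large a family of objects can be if it avoids a prescribed pattern. For permutations, the patterns studied have mostly been described by counting agreements. We identify $\sigma\in S_n$ with the perfect matching $\{(v,\sigma(v)):v\in[n]\}$ of $K_{n,n}$, so that $|\sigma\cap\tau|$ counts the points at which $\sigma$ and $\tau$ agree. The \emph{star} of a matching $\pi$ consists of the permutations containing $\pi$, and it is a \emph{$t$-star} if $|\pi|=t$.

Ellis, Friedgut and Pilpel \cite{EFP} proved the conjecture of Deza and Frankl \cite{DF} that, for large $n$, a family in which any two members agree on at least $t$ points has size at most $(n-t)!$. Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} have now found the maximum size for all $t$, once $n$ exceeds an absolute constant. Ellis and Lifshitz \cite{EL} showed, by a junta approximation, that for fixed $t$ the bound $(n-t)!$ survives if one forbids only the pairs agreeing on exactly $t-1$ points. The range of $t$ was later extended by Kupavskii and Zakharov \cite{KZ} and by Keller, Lifshitz and Sheinfeld \cite{KLS2}. Among larger patterns, sunflowers are treated in \cite{KN}, and tuples of pairwise disjoint permutations in \cite{IKK}.

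A tuple of sets is determined up to isomorphism by the sizes of its intersections, and there is a general Tur\'an theory for wide classes of such tuples \cite{FF,KL}; see \cite{KLLM} for codes. Permutations are different. There are $(n!)^{s-2+o(1)}$ non-isomorphic $s$-tuples of pairwise disjoint permutations, and each has at most $(n!)^2$ copies. In this paper we study the Tur\'an problem in which just one isomorphism type is forbidden. We work in $A_n$ to remove the obstruction coming from the sign, and stars are taken in $A_n$ unless we say otherwise.

A \emph{configuration} is a tuple $H=(g_1,\ldots,g_s)$ of $s\ge2$ distinct elements of $A_n$. We also regard $H$ as the bipartite graph $g_1\cup\cdots\cup g_s$, in which the edges of $g_i$ carry the colour $i$. Its \emph{kernel} is $g_1\cap\cdots\cap g_s$, and its \emph{overlap} is $\Delta(H)=\max_{i\ne j}|g_i\cap g_j|$. A \emph{copy} of $H$ is a tuple $(ag_1b,\ldots,ag_sb)$ with $a,b\in A_n$. We write $\ex(H)$ for the maximum size of a family $\cF\subset A_n$ that is \emph{$H$-free}, meaning that it contains no copy of $H$. If the kernel has size $t-1$, then a $t$-star is $H$-free. Our first result is that this is optimal up to a constant factor.

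\begin{thm}\label{thm:turan}
For any $s,t\in\mathbb N$ and $\zeta>0$, there exists $C$ such that every configuration $H$ of $s$ elements of $A_n$ with kernel of size $t-1$ and $\Delta(H)\le n^{1-\zeta}$ satisfies
\[\tfrac12(n-t)!\le \ex(H)\le C(n-t)!.\]
\end{thm}

For example, a family of density more than $C_s/n$ contains a copy of \emph{every} $s$-tuple of pairwise disjoint even permutations. In particular, it contains a coset of a conjugate of every semiregular subgroup of $A_n$ of order $s$. For $s=2$ one is forbidding a single conjugacy class of quotients, a case for which Keller, Lifshitz and Sheinfeld \cite{KLS1} obtained the density bound $n^{-c(t-1)}$ with a small constant $c>0$. We know of no earlier result for general configurations with $s\ge3$.

Theorem \ref{thm:turan} is the case $\epsilon=1$ of a junta approximation result. Logarithms are to base $2$.

\begin{thm}\label{thm:junta}
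For any $r,s,t\in\mathbb N$ and $\zeta>0$, there exists $C$ with the following property. Let $H$ be as in Theorem \ref{thm:turan}, let $\cF\subset A_n$ be $H$-free, and let $n^{-r}\le\epsilon\le1$. Then there is a union $\cJ$ of at most $C\log^C(2/\epsilon)$ $t$-stars with $|\cF\setminus\cJ|\le\epsilon(n-t)!$.
\end{thm}

In contrast with \cite{EL}, the number of stars must in general grow with $1/\epsilon$ (see Section \ref{sec:conc}). When the graph of $H$ is locally a tree, we can solve the problem exactly.

\begin{thm}\label{thm:exact}
Let $s\ge4$, and let $n$ be sufficiently large depending on $s$. Suppose that $g_1,\ldots,g_s\in A_n$ are pairwise disjoint, and that the graph of $H=(g_1,\ldots,g_s)$ has no cycle of length at most $s+3$. Then the largest $H$-free families are precisely
\[\cJ_{S,T}=\{\sigma\in A_n:\sigma(S)\cap T\neq\emptyset\},\qquad\text{where }\{|S|,|T|\}=\{\lfloor s/2\rfloor,\lceil s/2\rceil\}.\]
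\end{thm}

These families have density $(\lfloor s^2/4\rfloor+o(1))/n$. By comparison, forbidding all $s$-tuples of pairwise disjoint permutations in $S_n$ gives the maximum density $(s-1)/n$ (see \cite{IKK}).

All three theorems rest on the following mixing theorem and its sparse version, Proposition \ref{prop:count}.

\begin{thm}\label{thm:mixing}
For each $s$ there exist $C,c>0$ such that for every configuration $H=(g_1,\ldots,g_s)$ and all $f_1,\ldots,f_s:A_n\to[-1,1]$,
\[\Big|\E_{a,b\in A_n}\prod_{i=1}^sf_i(ag_ib)-\prod_{i=1}^s\E[f_i]\Big|\le C\Big(\frac{\Delta(H)+1}{n}\Big)^c.\]
\end{thm}

Functions of $\sigma(1)$ show that $\Delta(H)=o(n)$ is necessary even for pairs to mix. So in $A_n$, pairwise mixing implies mixing of every order. This is reminiscent of multiple mixing for semisimple Lie groups \cite{BEG}. In finite groups, related estimates for particular patterns, such as products and three-term progressions, were proved in \cite{G,Tao,P,BHR}.

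The difficulty is that the $s$ permutations $ag_ib$ depend on only two random variables, so one cannot embed them one at a time. Our proof of Theorem \ref{thm:mixing} has three steps. First, we apply the Cauchy--Schwarz inequality along commuting groups of relabellings, each of which preserves one colour of $H$. This replaces $H$ by a cube in an elementary abelian group. Next, we parametrize the copies of this cube by non-commuting variables $u_1,\ldots,u_q$. One vertex of the cube sees the product $u_1\cdots u_q$, and each other vertex misses one variable. This resembles the number-on-the-forehead model of Babai, Nisan and Szegedy \cite{BNS}, except that the distinguished vertex also sees $u_2,\ldots,u_q$. Finally, we remove the variables one by one, using subgroups with large centralizers. This step is in the spirit of Peluse's degree lowering \cite{P2}.

The argument gives an arbitrarily large power saving when one function has no component in low-dimensional representations. It therefore suffices, for sparse families, to find a nearly bounded function with the same low-dimensional components. The strategy of passing to a dense model is due to Green and Tao \cite{GT}; we build ours from the level-$d$ inequality of Filmus, Kindler, Lifshitz and Minzer \cite{FKLM}. The extremal results then follow by density increments, as in \cite{EL,KZ}, and a delta-system argument, as in \cite{FF}.

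The paper is organized as follows. Section \ref{sec:bg} collects the representation theory we use, and Section \ref{sec:disc} contains the discrepancy estimate. We prove Theorem \ref{thm:mixing} in Section \ref{sec:mix}, and its sparse version in Section \ref{sec:sparse}. Theorems \ref{thm:turan} and \ref{thm:junta} are proved in Section \ref{sec:junta}, and Theorem \ref{thm:exact} in Section \ref{sec:exact}. Section \ref{sec:conc} lists some open problems.

\section{Background and tools from the representation theory of the alternating group}\label{sec:bg}

Throughout, $n$ and $m$ are large in terms of the fixed parameters. Implied constants may depend on those parameters, but never on a configuration, function or family. A probability is \emph{negligible} if it decays faster than every power of the degree of the group. We often use that a random element of $A_m$ has at least $j$ fixed points with probability at most $2/j!$. We write $A_B$ for the group of even permutations supported on $B$. Norms are taken with respect to the uniform measure $\mu$, and a function is \emph{$1$-bounded} if it takes values in $[-1,1]$. For a matching $\pi$, we write $\E[f(\pi)]$ for the mean of $f$ on the star of $\pi$, and $\mu(\cF(\pi))$ for the density of $\cF$ in this star.

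Each irreducible representation of $A_m$ is a constituent of a Specht module $S^\lambda$ (see \cite{JK}), and its \emph{level} is $m-\max(\lambda_1,\lambda_1')$. For a vector $v$ in a unitary representation, such as a function on $A_m$, let $v^{\le D}$ be its projection to the constituents of level at most $D$. We say that $v$ \emph{has level $>D$} if $v^{\le D}=0$. Thus a function has level $>0$ exactly when its mean is zero.

The irreducible representations of level at most $D$ are the constituents of the permutation representation on $D$-tuples. There are $O_D(1)$ of them, and the squares of their dimensions sum to at most $m^{2D}$. Hence
\begin{equation}\label{eq:proj}\|f^{\le D}\|_\infty\le m^{2D}\|f\|_1.\end{equation}
All other irreducible representations have dimension $\Omega_D(m^{D+1})$ (see \cite[Section 2]{EL}). By Schur orthogonality, as in \cite{G}, a vector $v$ of level $>D$ therefore satisfies
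\begin{equation}\label{eq:quasi}\E_{g\in A_m}|\langle gv,v\rangle|^2=O_D(m^{-D-1})\|v\|^4.\end{equation}

\begin{lem}\label{lem:char}
Let $N\ge1$. If $g\in A_m$ has at most $N$ fixed points and $\chi$ is an irreducible character of level $>D$, then $|\chi(g)|/\chi(1)=O_D((N/m)^{(D+1)/4})$. Consequently, if $\phi$ has level $>D$ and $y,y'\in A_m$ satisfy $|y\cap y'|\le N$, then for every $\phi'$,
\[|\E_{\alpha,\beta\in A_m}\phi(\alpha y\beta)\phi'(\alpha y'\beta)|=O_D\big((N/m)^{(D+1)/4}\big)\|\phi\|_2\|\phi'\|_2.\]
\end{lem}
\begin{proof}
We may assume that $m/N$ exceeds a large constant. The bound of Larsen and Shalev \cite{LS}, as sharpened by Teyssier and Th\'evenin \cite{TT}, gives
\[|\chi(g)|\le\chi(1)^{(1+O(1/\log m))(1-\log(m/N)/(2\log m))}\]
for irreducible characters of $S_m$. So $|\chi(g)|/\chi(1)\le\chi(1)^{-\log(m/N)/(4\log m)}$. If the $S_m$-class of $g$ does not split in $A_m$, then the character ratios of $A_m$ at $g$ are character ratios of $S_m$. If it splits, then $|\chi(g)|\le\chi(1)^{1/2}$ by Larsen and Tiep \cite[Theorem 2]{LT}. Now use $\chi(1)=\Omega_D(m^{D+1})$. For the last statement, averaging over the class of $y^{-1}y'$ acts on each isotypic component by the corresponding character ratio.
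\end{proof}

For $0\le k\le m/4$, let $T_k$ be the operator $v\mapsto\E[\gamma v]$, where $\gamma$ is uniform in the pointwise stabilizer of a random $k$-subset of $[m]$. We define it both for $A_m$ and for $S_m$. It acts on each irreducible representation by a scalar in $[0,1]$.

\begin{lem}\label{lem:noise}
For $A_m$, the eigenvalue of $T_k$ on a representation of level $d\le k$ is at least $\binom kd/\binom md$. For $S_m$, its eigenvalue on $S^\lambda$ is at most $(2k/m)^{m-\lambda_1}$.
\end{lem}
\begin{proof}
The eigenvalue is the relative dimension of the fixed space of the stabilizer. Put $d=m-\lambda_1$, and let $e$ count the standard tableaux of shape $(\lambda_2,\lambda_3,\ldots)$. The $S_{m-k}$-fixed space of $S^\lambda$ has a basis indexed by the standard tableaux with $1,\ldots,m-k$ in the first row, so its dimension is $\binom kd e$. Counting tableaux also gives $\binom{m-d}{d}e\le\dim S^\lambda\le\binom md e$ for $d\le k$. Both statements follow.
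\end{proof}

Given $D\le k$, let $\theta$ run over the eigenvalues of $T_k$ on levels at most $D$, and define polynomials $P,Q$ in $T_k$ by
\begin{equation}\label{eq:P}P=1-\prod_\theta(1-T_k/\theta)=QT_k.\end{equation}
Then $v-Pv$ has level $>D$ for every $v$. By Lemma \ref{lem:noise}, for $k\ge1$ the absolute values of the coefficients of $Q$ sum to at most $(m/k)^{O_D(1)}$. This bounds the norms of $P$ and $Q$ on every $L^p$ space. If $D=k=0$, then $Q=1$.

In the next theorem, $f^{\le d}$ is the projection of $f:S_m\to\mathbb R$ to the components with $\lambda_1\ge m-d$.

\begin{thm}[The level-$d$ inequality \cite{FKLM}]\label{thm:leveld}
There is an absolute constant $C$ such that the following holds. Let $0<\beta\le1/4$ and $m\ge2^{Cd^3}\log^{Cd}(1/\beta)$. If $\mathcal A\subset S_m$ has density at most $\beta$ in the star of every matching with at most $2d$ edges, then $\|1_{\mathcal A}^{\le d}\|_2\le2^{Cd^4}\beta\log^{Cd}(1/\beta)$.
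\end{thm}

\section{A discrepancy estimate for iterated products}\label{sec:disc}

For a real function $\Phi$ on a product of $q$ finite sets, put
\[\disc(\Phi)=\max\Big|\E_u\Phi(u)\prod_{j=1}^q\phi_j(u)\Big|,\qquad \Box(\Phi)=\E_{u^0,u^1}\prod_{\omega\in\{0,1\}^q}\Phi(u_1^{\omega_1},\ldots,u_q^{\omega_q}).\]
The maximum is over $1$-bounded functions $\phi_j$ such that $\phi_j$ does not depend on $u_j$. It is standard that $\Box^{1/2^q}$ is a seminorm and that $\disc(\Phi)^{2^q}\le\Box(\Phi)$. If $\Phi$ is $1$-bounded, then fixing $u^1$ shows that $\Box(\Phi)\le\disc(\Phi)$.

In this section $G=A_m$. For a function $F$ on $G^q$, write
\[F^\sharp(u_1,\ldots,u_q)=F(u_1u_2\cdots u_q;u_2,\ldots,u_q).\]

\begin{prop}\label{prop:disc}
For each $q\ge1$ there exist $\delta_q,c_q>0$ such that the following holds for every $r>0$. Let $F$ be a random $1$-bounded function on $G^q$ such that
\begin{enumerate}
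\item[(i)] for all $\gamma,\gamma'\in G$, the function $(y;u)\mapsto F(\gamma y\gamma';u)$ has the same law as $F$;
\item[(ii)] $|\E[F(y;u)F(y';u)]|\le m^{-r}$ whenever $u\in G^{q-1}$ and $|y\cap y'|\le m^{1-\delta_q}$.
\end{enumerate}
Then $\E\disc(F^\sharp)=O_{q,r}(m^{-c_qr})$.
\end{prop}

Arrange $h^2$ of the $m$ points in a square grid, where $h=\lfloor\sqrt m\rfloor$. Let $\Gamma\cong A_h$ permute its rows, and let $\Gamma^*\cong A_h$ permute its columns. These subgroups of $G$ commute. Except with negligible probability, a random element of $\Gamma^*$ fixes at most $3m^{3/4}$ points. We first show that a random twist by $\Gamma^*$ is enough to deal with two variables.

\begin{lem}\label{lem:two}
Let $\Phi_z$, for $z\in G$, be $1$-bounded functions on $G$. For every $D\ge0$,
\[\E_{\tau\in\Gamma^*}\Box\big((u,z)\mapsto\Phi_z(uz\tau)\big)\le8\,\E_z\|\Phi_z^{\le D}\|_2^2+O_D(m^{-(D+1)/128}).\]
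\end{lem}
\begin{proof}
Let $G$ act on $L^2(G)$ by $(g\phi)(y)=\phi(yg)$, and diagonally on $L^2(G)\otimes L^2(G)$. For each $\tau$, the quantity in question is $\E_{z,z'}\langle z\tau\Phi_z,z'\tau\Phi_{z'}\rangle^2$. With $\Phi_z^{\le D}$ in place of $\Phi_z$, it is at most $\E_z\|\Phi_z^{\le D}\|_2^2$. By the triangle inequality for $\Box^{1/4}$, it remains to treat $\phi_z=\Phi_z-\Phi_z^{\le D}$.

Put $M_\tau=\E_z\,z\tau(\phi_z\otimes\phi_z)$, so that $\|M_\tau\|\le1$. We must bound
\[\E_\tau\|M_\tau\|^2=\E_z\big\langle\phi_z\otimes\phi_z,\ \E_\tau(z\tau)^{-1}M_\tau\big\rangle.\]
By Cauchy--Schwarz, its square is at most
\begin{equation}\label{eq:M}\E_{\tau,\tau'}\E_z\langle M_\tau,\ z\tau\tau'^{-1}z^{-1}M_{\tau'}\rangle.\end{equation}
The average over $z$ acts by the character ratios at $\tau\tau'^{-1}$. Let $d=\lfloor D/4\rfloor$. By Lemma \ref{lem:char}, the levels above $d$ contribute $O(m^{-(d+1)/16})=O(m^{-(D+1)/64})$ to \eqref{eq:M}. For the remaining levels, the formula for isotypic projections and \eqref{eq:quasi} give
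\[\|(\phi_z\otimes\phi_z)^{\le d}\|^2\le m^{2d}\,\E_g\langle g\phi_z,\phi_z\rangle^2=O(m^{2d-D-1})=O(m^{-(D+1)/2}).\]
The same bound holds for $\|M_\tau^{\le d}\|^2$ by convexity, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
We use induction on $q$. If $q=1$, then $(\E\disc F^\sharp)^2\le\E_{y,y'}\E[F(y)F(y')]$, so we may take $\delta_1=c_1=1/2$. Now let $q\ge2$, and put $\delta_q=\delta_{q-1}/3$.

We first restrict the domain. Let $\gamma_0,\ldots,\gamma_q$ be uniform in $G$, and let $u'$ be uniform in $G^2\times\Gamma^{q-2}$. The elements $u_j=\gamma_{j-1}^{-1}u'_j\gamma_j$ are independent and uniform in $G$, with product $\gamma_0^{-1}u_1'\cdots u_q'\gamma_q$. For fixed $\gamma_0,\ldots,\gamma_q$, the function $(y;u'_2,\ldots,u_q')\mapsto F(\gamma_0^{-1}y\gamma_q;u_2,\ldots,u_q)$ still satisfies (i) and (ii). So it suffices to bound the expected discrepancy of $F^\sharp$ on $G^2\times\Gamma^{q-2}$, and we do this by bounding $\E\Box(F^\sharp)$ on that domain.

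Choose $u_j^0,u_j^1\in\Gamma$ at random for $3\le j\le q$, and set
\[\Phi_z(y)=\prod_{\omega_3,\ldots,\omega_q\in\{0,1\}}F(yu_3^{\omega_3}\cdots u_q^{\omega_q};\,z,u_3^{\omega_3},\ldots,u_q^{\omega_q}).\]
Then $\E\Box(F^\sharp)=\E\Box((u,z)\mapsto\Phi_z(uz))$. Since $\Gamma^*$ commutes with $\Gamma$, property (i) shows that the joint law of the $\Phi_z$ is invariant under $y\mapsto y\tau$ for $\tau\in\Gamma^*$. Lemma \ref{lem:two} therefore gives
\begin{equation}\label{eq:step}\E\Box(F^\sharp)\le8\,\E\,\E_z\|\Phi_z^{\le D}\|_2^2+O_D(m^{-(D+1)/128}).\end{equation}
Let $G_S$ denote the pointwise stabilizer of a $D$-set $S$. By Lemma \ref{lem:noise},
\begin{equation}\label{eq:stab}\|\Phi_z^{\le D}\|_2^2\le m^D\langle\Phi_z,T_D\Phi_z\rangle=m^D\,\E_S\E_{\gamma\in G}\big(\E_{u\in G_S}\Phi_z(\gamma u)\big)^2.\end{equation}

Fix $S$, $\gamma$ and $z$. The average of the last square over the $u_j^0,u_j^1$ equals $\Box(\Psi)$, which is at most $\disc(\Psi)$, where
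\[\Psi(u,u_3,\ldots,u_q)=F(\gamma uu_3\cdots u_q;\,z,u_3,\ldots,u_q)\qquad\text{on }G_S\times\Gamma^{q-2}.\]
This function has $q-1$ variables. We restrict all of them to $\Gamma'=\Gamma\cap G_S$, which is the alternating group on some $m'$ rows, with $h-D\le m'\le h$. To do so, write $u=\gamma_0u'$ and $u_j=\gamma_{j-1}^{-1}u_j'\gamma_j$, where $\gamma_0$ is uniform in $G_S$, $\gamma_2=\Id$, and $\gamma_3,\ldots,\gamma_q$ are uniform in $\Gamma$. For fixed $\gamma_j$ we obtain a function $(F')^\sharp$ on $(\Gamma')^{q-1}$, where $F'$ satisfies (i).

Two elements of $\Gamma'$ that agree on at most $(m')^{1-\delta_{q-1}}$ of these rows agree on at most $m^{1-\delta_{q-1}/2}+O_D(\sqrt m)\le m^{1-\delta_q}$ points. Also $m^{-r}\le(m')^{-2r}$. So $F'$ satisfies (ii) with $2r$ in place of $r$, and by induction $\E\disc(\Psi)=O(m^{-c_{q-1}r})$.

Taking $D=\lfloor c_{q-1}r/2\rfloor$ in \eqref{eq:step} and \eqref{eq:stab}, we get $\E\Box(F^\sharp)=O(m^{-c_{q-1}r/256})$. We may therefore take $c_q=2^{-q-8}c_{q-1}$.
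\end{proof}

\section{Proof of the mixing theorem}\label{sec:mix}

Later we will prescribe the positions of some vertices of a copy of $H$, so we work in a slightly more general setting. Fix $X,Y\subset[n]$ and $a_0,b_0\in S_n$, and let $(a,b)$ be uniform in
\[\Omega=a_0A_Y\times A_Xb_0.\]

\begin{defn}
Let $g\in A_n$ and $J\subset X\cap g^{-1}(Y)$. A function $F$ on $\Omega$ is \emph{$(g,J)$-symmetric} if $F(ag\gamma g^{-1},b)=F(a,\gamma b)$ for all $\gamma\in A_J$. When $g=\Id$ we simply say \emph{$J$-symmetric}. We say that $F$ has \emph{level $>D$ on $J$} if, for every $(a,b)$, the function $\gamma\mapsto F(a,\gamma b)$ on $A_J$ has level $>D$.
\end{defn}

The basic example of a $(g,J)$-symmetric function is $f(agb)$. By a \emph{rate} we mean a sequence $(r_D)_{D\ge0}$ of positive numbers tending to infinity. Our first lemma combines estimates on several subsets of $J$.

\begin{lem}\label{lem:patch}
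Fix $M\in\mathbb N$ and a rate $(r_D)$. Let $B_1,\ldots,B_M$ be disjoint subsets of $J\subset X\cap Y$, each of size at least $\sqrt n$, covering all but $\lambda n$ points of $[n]$. Let $\Psi$ be a $1$-bounded function on $\Omega$. Suppose that $|\E[\Psi F']|=O_D(n^{-r_D})$ whenever $F'$ is $1$-bounded, is $B_l$-symmetric for every $l$, and has level $>D$ on some $B_i$. Then every $1$-bounded $J$-symmetric function $F$ of level $>D$ on $J$ satisfies the following.
\begin{enumerate}
\item[(a)] $|\E[\Psi F]|=O((\lambda+1/n)^c)$, where $c=\min(r_0,1/16)$.
\item[(b)] If $\lambda=O(n^{-\zeta})$, then $|\E[\Psi F]|=O_D(n^{-r'_D})$ for a rate $(r'_D)$ depending only on $M$, $\zeta$ and $(r_D)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\lambda\le1/2$. Let $A_{B_i}$ act on functions on $\Omega$ through left multiplication of $b$. Fix $d\ge0$. Let $T^{(i)}$ be the operator $T_{k_i}$ for this action, and let $P_i=Q_iT^{(i)}$ be given by \eqref{eq:P} for levels at most $d$. If $d=0$, take $k_i=0$, $\eta=1/2$ and $\Lambda=1$. If $d\ge1$, take $k_i=\lfloor|B_i|n^{-\eta}\rfloor$ and $\Lambda=n$, where $\eta=\eta(d,M)\le1/4$ is so small that each $Q_i$ has norm at most $n^{1/M}$. We have
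\[F=\sum_{i=1}^MP_1\cdots P_{i-1}(1-P_i)F+P_1\cdots P_MF.\]
These operators commute. They are central in the group algebra of $\prod_lA_{B_l}$, so they preserve $B_l$-symmetry. The $i$th term of the sum is bounded by $O(\Lambda)$ and has level $>d$ on $B_i$, so it contributes $O(\Lambda n^{-r_d})$ to $\E[\Psi F]$.

The last term has $L^2$ norm at most $\Lambda\|T^{(1)}\cdots T^{(M)}F\|_2$. The operator here is an average of projections to the invariants of groups $K=\prod_iA_{B_i\setminus S_i}$, where $|S_i|=k_i$. By $J$-symmetry, the squared norm of such a projection of $F$ is
\[\E_{\gamma\in K}\E_{a,b}F(a,b)F(a,\gamma b)=\E_{\gamma\in K}\E_{a,b}\E_{\alpha,\beta\in A_J}F(a,\alpha\beta b)F(a,\alpha\gamma\beta b).\]
Except with negligible probability, $\gamma$ has $O((\lambda+n^{-\eta})n)$ fixed points. Applying Lemma \ref{lem:char} in $A_J$, we conclude that
\[|\E[\Psi F]|=O_{d,D}(\Lambda)\big(n^{-r_d}+(\lambda+n^{-\eta})^{(D+1)/8}\big).\]
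Taking $d=0$ gives (a), and also a positive exponent in (b) for every $D$. Taking first $d$ large and then $D$ large makes this exponent as large as we wish.
\end{proof}

Next we treat cubes.

\begin{lem}\label{lem:cube}
Fix $k\ge1$ and a prime $p>2^{k+1}$. There is a rate $(r_D)$ with the following property. Suppose that $Z=\Z_p^k$ acts on $[n]$, with at most $n^{7/8}$ points in non-regular orbits. Let $f_\omega$, for $\omega\in\{0,1\}^k\subset Z$, be $1$-bounded functions on $A_n$, with $f_0$ of level $>D$. Then
\[\Big|\E_{a,b\in A_n}\prod_\omega f_\omega(a\omega b)\Big|=O_D(n^{-r_D}).\]
\end{lem}
\begin{proof}
Identify the union of the regular orbits with $Z\times[m]$, and put $B_z=\{z\}\times[m]$ and $G=A_m$. By Lemma \ref{lem:patch}(b), we may replace $f_0(ab)$ by a $1$-bounded function that is $B_z$-symmetric for every $z$ and has level $>D$ on one of these sets. After a translation of $Z$, this set is $B_0$.

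Fix $(a,b)$, and average over the pairs $(a\alpha,\beta b)$ with $\alpha,\beta\in\prod_zA_{B_z}=G^Z$. The permutation $\alpha\omega\beta$ is determined by
\[x_\omega=(\alpha_{z+\omega}\beta_z)_{z\in Z}\in G^Z.\]
So we must bound $\E\prod_\omega\phi_\omega(x_\omega)$, where the $\phi_\omega$ are $1$-bounded and $\phi_0$ has level $>D$ in the coordinate $z=0$.

Let $q=2^k-1$, and define $\nu:Z\to\Z_p$ by $\nu(z)=\sum_i2^{i-1}z_i$. This maps the non-zero $\omega\in\{0,1\}^k$ bijectively to $\{1,\ldots,q\}$. For $u\in G^q$ and $j\in\Z_p$, put $w_j=u_ju_{j+1}\cdots u_q$ if $j\in\{1,\ldots,q\}$, and $w_j=\Id$ otherwise. For each $u$, the substitution
\[\alpha_z\mapsto\alpha_zw_{\nu(z)},\qquad\beta_z\mapsto w_{1-\nu(z)}^{-1}\beta_z\]
preserves the uniform measure. We make it, and average over $u$. If $\nu(\omega)=j$, the $z$-coordinate of $x_\omega$ becomes
\[\alpha_{z+\omega}\,w_{\nu(z)+j}\,w_{1-\nu(z)}^{-1}\,\beta_z.\]
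Suppose that $1\le j\le q$. Then $\nu(z)+j\in\{1,\ldots,j\}$ if and only if $1-\nu(z)\in\{1,\ldots,j\}$. If both hold, then $u_j\cdots u_q$ cancels, and otherwise $u_j$ occurs in neither word. Hence $x_\omega$ does not depend on $u_j$.

Now let $\omega=0$. Since $p>2q$, at most one of $\nu(z)$ and $1-\nu(z)$ lies in $\{1,\ldots,q\}$. Write $y=w_1=u_1\cdots u_q$. The $z$-coordinate of $x_0$ is $\alpha_zy\beta_z$ if $\nu(z)=1$, and $\alpha_zy^{-1}\beta_z$ if $\nu(z)=0$. The other coordinates involve only $u_2,\ldots,u_q$. Thus $\phi_0(x_0)=F^\sharp(u)$ for a random function $F$ determined by $\alpha$ and $\beta$, and the average we want has modulus at most $\E\disc(F^\sharp)$.

Condition (i) of Proposition \ref{prop:disc} holds, because translations of $y$ are absorbed by the $\alpha_z,\beta_z$ with $\nu(z)\in\{0,1\}$. To check (ii), fix $\alpha_z,\beta_z$ for all $z\ne0$, and apply Lemma \ref{lem:char} to the average over $\alpha_0,\beta_0$. This gives (ii) with $r=\delta_q(D+1)/5$. The resulting exponent $c_qr$ is positive and tends to infinity with $D$, as required.
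\end{proof}

We can now deal with arbitrary configurations.

\begin{prop}\label{prop:key}
Fix $k\ge1$. Let $g_0,\ldots,g_k\in A_n$, and for each $j$ let $F_j$ be a $1$-bounded $(g_j,J_j)$-symmetric function on $\Omega$. Suppose that all but $\lambda n$ points $v\in[n]$ lie in every $J_j$ and satisfy $g_j(v)\ne g_0(v)$ for all $j\ge1$. Suppose also that $F_0$ has level $>D$ on $J_0$. Then
\begin{enumerate}
\item[(a)] $|\E\prod_jF_j|=O((\lambda+1/n)^c)$ for some $c=c(k)>0$;
\item[(b)] if $\lambda=O(n^{-\zeta})$, then $|\E\prod_jF_j|=O_D(n^{-r_D})$ for a rate depending only on $k$ and $\zeta$.
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $a$, $g_j$ and $Y$ by $ag_0$, $g_0^{-1}g_j$ and $g_0^{-1}(Y)$, we may assume that $g_0=\Id$. Greedily partition the non-exceptional points into $O_k(1)$ classes, so that within a class the sets $\{v,g_1(v),\ldots,g_k(v)\}$ are pairwise disjoint. Refine this partition according to which of the equalities $g_i(v)=g_j(v)$ hold. Then each class $B$ is disjoint from $g_j(B)$ for $j\ge1$. Moreover, any two of the $g_j$ either coincide on $B$ or map it to disjoint sets.

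Fix $p$ as in Lemma \ref{lem:cube}, and choose $l$ with $n^{1/4}\le p^l<pn^{1/4}$. Discard $O(n^{3/4})$ further points, so that each remaining class has size at least $n^{3/4}$ and divisible by $p^l$. By Lemma \ref{lem:patch}, it suffices to prove a bound $O_D(n^{-r_D})$, for some rate, when $F_0$ is replaced by a $1$-bounded $B$-symmetric function $F$ of level $>D$ on a single class $B$.

Split $B$ into blocks, and identify each block with $\Z_p^l$. Let $E\le A_B$ be the abelian group that translates the blocks independently. For $1\le j\le k$, let $E$ act on $\Omega$ by
\[(a,b)\mapsto(ag_je^{-1}g_j^{-1},\,eb).\]
By the choice of $B$, these $k$ actions commute, and the $j$th preserves $F_j$. We apply $\disc^{2^k}\le\Box$ along the resulting action of $E^k$, and obtain
\[\Big|\E\Big[F\prod_{j=1}^kF_j\Big]\Big|^{2^k}\le\E_{a,b}\E_{e_1,\ldots,e_k\in E}\prod_{\omega\in\{0,1\}^k}F(ac_\omega,e^\omega b),\]
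where $e^\omega=\prod_je_j^{\omega_j}$ and $c_\omega=\prod_jg_je_j^{-\omega_j}g_j^{-1}$. Now replace $(a,b)$ by $(a\alpha,\beta b)$, with $\alpha,\beta$ uniform in $A_B$. As $c_\omega$ fixes $B$ pointwise and $F$ is $B$-symmetric,
\[F(a\alpha c_\omega,e^\omega\beta b)=f_\omega(\alpha e^\omega\beta),\qquad\text{where }f_\omega(\gamma)=F(ac_\omega,\gamma b).\]
The function $f_0$ has level $>D$.

The elements $e_1,\ldots,e_k$ define an action of $\Z_p^k$ on $B$. It is free on each block where the $k$ translation vectors are linearly independent. This condition fails with probability $O(n^{-1/4})$, independently for each of the $\Omega(\sqrt n)$ blocks. By a Chernoff bound, except with negligible probability, at most $n^{-1/8}|B|\le|B|^{7/8}$ points lie in non-regular orbits. Lemma \ref{lem:cube}, applied in $A_B$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
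Take $\Omega=A_n\times A_n$ and $J_j=[n]$. Replace the functions $f_i$ by their means, one at a time. Each error is bounded by Proposition \ref{prop:key}(a), with $D=0$, with $\lambda\le s\Delta(H)/n$, and with $\frac12(f_i(ag_ib)-\E[f_i])$ in the role of $F_0$.
\end{proof}

\section{Dense models, and a counting lemma for sparse families}\label{sec:sparse}

We use an unnormalized form of the quasiregularity condition of \cite{EL}. A non-negative function $f$ on $A_n$ or $S_n$ is \emph{$(L,K)$-flat} if $\E[f(\pi)]\le K$ for every matching $\pi$ with $|\pi|\le L$.

\begin{lem}\label{lem:model}
For all $R,D\in\mathbb N$ and $0<\epsilon\le1$, there exist $L\in\mathbb N$ and $\delta>0$ such that the following holds for large $n$. If $f:A_n\to[0,n^R]$ is $(L,n^\delta)$-flat, then there is $f^*:A_n\to[-n^\epsilon,n^\epsilon]$ such that $f-f^*$ has level $>D$.
\end{lem}
\begin{proof}
Put $\delta=\epsilon/10$ and $R'=R+2D+1$. Let $k=\lfloor n^{1-\eta}\rfloor$, where $0<\eta<1$ is so small that the operator $Q$ of \eqref{eq:P} has norm at most $n^{\epsilon/4}$. We claim that, if $L$ is large enough,
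\begin{equation}\label{eq:tail}\mu(\{T_kf>n^{5\delta}\})\le n^{-R'}.\end{equation}
Granting this, let $e=\max(T_kf-n^{5\delta},0)$, so that $\|e\|_1\le n^{-2D-1}$. Put
\[f^*=Q(T_kf-e)+(Qe)^{\le D}.\]
Then $(f^*)^{\le D}=(Pf)^{\le D}=f^{\le D}$, and $\|f^*\|_\infty\le n^{3\epsilon/4}+1$ by \eqref{eq:proj}, as required.

To prove \eqref{eq:tail} we move to $S_n$, by doubling $f$ and extending it by zero. This changes neither its means on stars of at most $n-2$ edges nor the values of $T_kf$ on $A_n$. Suppose that $\mathcal B=\{x\in S_n:T_kf(x)>n^{5\delta}\}$ has density at least $n^{-R'}/2$. Let $d=\lceil(R+R')/\eta\rceil$.

Starting from $\pi=\emptyset$, repeatedly add at most $2d$ edges to $\pi$ whenever this multiplies the density of $\mathcal B$ in its star by more than $n^\delta$. The process ends with $|\pi|\le\ell:=2d\lceil(R'+1)/\delta\rceil$. Set $L=\ell+2d$. After relabelling, $\pi$ is the identity on $I=[n]\setminus[m]$, and its star is $S_m$. Let $g$ be the indicator of $\mathcal B\cap S_m$, normalized to have mean $1$ on $S_m$. It is $(2d,n^\delta)$-flat and bounded by $2n^{R'}$.

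For $y\in S_n$, obtain $\hat y\in S_m$ by deleting the points of $I$ from the cycles of $y$. (This is the fixing operation of Cameron and Ku \cite{CK}.) For $I_0\subset I$, let $y$ be uniform in the pointwise stabilizer of $I_0$. Then $\hat y$ is uniform in $S_m$, and we define $f_{I_0}(x)=\E[f(y)\mid\hat y=x]$.

Let $\rho$ be a matching on $[m]$. The event $\hat y\supset\rho$ is determined by the values of $y$ on $I$ and on the domain of $\rho$. Hence $f_{I_0}$ is $(2d,n^\delta)$-flat. If $|\rho|\le k$, then this event contains the event $y\supset\rho$, whose conditional probability is
\[\prod_{j=0}^{|\rho|-1}\frac{m-j}{n-|I_0|-j}\ge\frac12,\]
as $k=o(n)$. Thus $\E[f(\Id_{I_0}\cup\rho)]\le2\E[f_{I_0}(\rho)]$. Now $T_kf(x)$ is the average of $\E[f(\rho')]$ over the $k$-edge matchings $\rho'\subset x$. So on $S_m$, the function $T_kf$ is at most twice a convex combination of the functions $T_{k-|I_0|}f_{I_0}$. For some $I_0$, Lemma \ref{lem:noise} and the choice of $d$ then give
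\[\tfrac12n^{5\delta}\le\langle g,T_{k-|I_0|}f_{I_0}\rangle\le\|g^{\le d}\|_2\|f_{I_0}^{\le d}\|_2+1.\]

Let $\phi$ be either $g$ or $f_{I_0}$, and write $\phi=\int_0^{\|\phi\|_\infty}1_{\{\phi>x\}}\,dx$. By flatness, Theorem \ref{thm:leveld} applies to $\{\phi>x\}$ with $\beta=n^\delta/x$ whenever $4n^\delta\le x\le\|\phi\|_\infty$. Integrating gives $\|\phi^{\le d}\|_2\le n^\delta(\log n)^{O(1)}\le n^{2\delta}$. This contradicts the last display, and proves \eqref{eq:tail}.
\end{proof}

\begin{prop}[Counting lemma]\label{prop:count}
For all $s,R\in\mathbb N$ and $\zeta>0$, there exist $L\in\mathbb N$ and $\delta,c>0$ such that the following holds. Let $H=(g_1,\ldots,g_s)$ satisfy $\Delta(H)\le n^{1-\zeta}$. For each $i$, let $F_i:\Omega\to[0,n^R]$ be $(g_i,J_i)$-symmetric, where $|J_i|\ge n-\sqrt n$. Suppose that for every $(a,b)$ the function $\gamma\mapsto F_i(a,\gamma b)$ on $A_{J_i}$ is $(L,n^\delta)$-flat, and let $\bar F_i(a,b)$ be its mean. Then
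\[\E\prod_{i=1}^sF_i=\E\prod_{i=1}^s\bar F_i+O(n^{-c}).\]
\end{prop}
\begin{proof}
Proposition \ref{prop:key} applies, with any index distinguished, and with $\lambda=O(n^{-\zeta}+n^{-1/2})$. Let $(r_D)$ be the rate it provides. Choose $D$ with $r_D\ge sR+1$, and put $\epsilon=\min(1,r_0/(2s))$.

On each orbit of $A_{g_i(J_i)}\times A_{J_i}$ in $\Omega$, choose a base point $(a,b)$. By symmetry, $F_i(ag_i\alpha g_i^{-1},\beta b)=f(\alpha\beta)$ for a flat function $f$ on $A_{J_i}$. For suitable $L$ and $\delta$, Lemma \ref{lem:model} (with $R+1$ in place of $R$) supplies $f^*$, and we define $F_i^*$ on this orbit to be $f^*(\alpha\beta)$. Then $F_i^*$ is $(g_i,J_i)$-symmetric and bounded by $n^\epsilon$, and $F_i-F_i^*$ has level $>D$ on $J_i$.

Replacing the $F_i$ by the $F_i^*$ one at a time changes the average by $O(n^{sR-r_D})=O(1/n)$. The function $\bar F_i$ is also symmetric and bounded by $n^\epsilon$, and $F_i^*-\bar F_i$ has level $>0$ on $J_i$. So replacing the $F_i^*$ by the $\bar F_i$ changes the average by $O(n^{s\epsilon-r_0})=O(n^{-r_0/2})$.
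\end{proof}

\section{Proof of the junta approximation result}\label{sec:junta}

Fix $s,t,\zeta$ and an integer $R$. Choose $L$ and $0<\delta\le1/(2s)$ so that Proposition \ref{prop:count} holds for functions bounded by $n^{R+1}$ that are $(L,n^{2\delta})$-flat. We write $V(\pi)$ for the set of vertices of $K_{n,n}$ covered by a matching $\pi$. For a set $U$ of vertices, $x[U]$ denotes the set of edges of $x$ that meet $U$.

\begin{defn}
Let $n^{-R}\le\alpha\le1$. A matching $\pi$ with $|\pi|\le\ell$ is an \emph{$(\ell,\alpha)$-piece} of $\cF$ if there is a subfamily $\cG\subset\cF$, called a \emph{witness}, such that $\mu(\cG(\pi))\ge\alpha$, and $\mu(\cG(\pi'))\le n^\delta\alpha$ for all $\pi'\supset\pi$ with $|\pi'|\le2s\ell+L$.
\end{defn}

The last condition is automatic if $\alpha\ge n^{-\delta}$. Put $\ell_0=t$, $\ell_{j+1}=2s\ell_j+L$ and $\alpha_j=n^{j\delta-R}$.

\begin{lem}\label{lem:piece}
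Every family of density at least $n^{-R}$ has an $(\ell_j,\alpha_j)$-piece for some $j\le R/\delta$.
\end{lem}
\begin{proof}
Take the largest $j$ such that the family has density at least $\alpha_j$ in the star of some $\pi$ with $|\pi|\le\ell_j$. This $\pi$ is a piece, with the whole family as a witness.
\end{proof}

We next describe how to prescribe vertices in a copy of $H$. Let $\pi_1,\ldots,\pi_s$ be matchings of size at most $\ell$, and let $W=\bigcup_iV(\pi_i)$. A \emph{placement} is a side-preserving injection $\iota$ from $W$ to the vertices of $H$, such that for each $i$ the edges of $g_i$ inside $\iota(W)$ are exactly the images of the edges of $\pi_i$. Given a placement, let $\Omega$ consist of the $(a,b)\in A_n^2$ with $b(v)=\iota(v)$ for each left vertex $v\in W$, and $a(\iota(w))=w$ for each right vertex $w\in W$. This set has the form used in Section \ref{sec:mix}, where $X$ and $Y$ are the left and right vertices outside $\iota(W)$.

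Put $x_i=ag_ib$ and $J_i=X\cap g_i^{-1}(Y)$. By symmetry, $x_i$ is uniform among the even permutations whose edges inside $W$ are exactly those of $\pi_i$. These make up all but an $O(1/n)$ fraction of the star of $\pi_i$. Also, as $\gamma$ ranges over $A_{J_i}$, the permutation $ag_i\gamma b$ ranges over the star of $x_i[W]$, and $|x_i[W]|\le2s\ell$. So Proposition \ref{prop:count} reduces the count of copies to a question about the bounded matchings $x_i[W]$.

Short cycles in $H$ can make these matchings strongly dependent. We get around this with the next lemma. Let $\pi$ be an $(\ell,\alpha)$-piece with witness $\cG$, and let $U$ be a set of at most $2s\ell$ vertices disjoint from $V(\pi)$. For $x\supset\pi$, let $E_U$ be the event that $\mu(\cG(\pi\cup x[U]))<n^{-\delta}\alpha$. Call $U$ \emph{bad for $\pi$} if $\Pr[E_U]\ge1/(4s)$ when $x$ is uniform in the star of $\pi$.

\begin{lem}\label{lem:bad}
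Any collection of pairwise disjoint sets that are bad for $\pi$ has size $O_{s,\ell}(\log(2/\alpha))$.
\end{lem}
\begin{proof}
Let $N=\lceil C\log(2/\alpha)\rceil$, where $C=C(s)$ is large, and suppose that we have $(2s\ell+1)N$ disjoint bad sets. Let $E$ be the event that fewer than $N/(8s)$ of the corresponding events $E_U$ occur. Conditional on $x\in\cG$, each $E_U$ has probability at most $n^{-\delta}$. By Markov's inequality $\Pr[E\mid x\in\cG]\ge1/2$, and so $\Pr[E]\ge\alpha/2$.

On the other hand, we can expose $x$ in $N$ steps. At each step, choose one of our sets $U$ that no exposed edge meets, and expose $x[U]$. The edges exposed at one step meet at most $2s\ell+1$ of the sets, so such a choice exists. Conditioning on the exposed edges does not decrease the probability of any value of $x[U]$ that avoids their $O(\log n)$ endpoints. Hence $E_U$ has conditional probability at least $1/(4s)-O(n^{-1}\log n)\ge1/(5s)$. A Chernoff bound gives $\Pr[E]\le e^{-\Omega(N/s)}<\alpha/2$, a contradiction.
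\end{proof}

\begin{lem}\label{lem:cover}
Let $H$ be as in Theorem \ref{thm:turan}, and let $\cF$ be $H$-free. For each $\ell$ there is a constant $C$ such that, for every $\alpha$, some set of at most $C\log^C(2/\alpha)$ matchings of size $t$ has a member inside each $(\ell,\alpha)$-piece of $\cF$.
\end{lem}
\begin{proof}
Let $M$ be a sufficiently large constant multiple of $\lceil\log(2/\alpha)\rceil$, and let $M'$ be a sufficiently large constant multiple of $M^{2\ell+1}$. We claim that there is no sequence of $M'$ such pieces, with repetitions allowed, whose pairwise intersections all equal one matching $\kappa$ with $|\kappa|<t$.

Suppose that there is. By the sunflower lemma \cite{ER}, there are $M+\ell^2$ terms whose vertex sets pairwise intersect in the same set $V_0$. An edge outside $\kappa$ belongs to at most one term. So we can keep $M$ terms $\pi_1,\ldots,\pi_M$ having no edge inside $V_0$ other than those of $\kappa$. The sets $U_i=V(\pi_i)\setminus V_0$ are pairwise disjoint.

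For each $i$, consider the $(s-1)$-sets $I\subset[M]\setminus\{i\}$ for which $\bigcup_{j\in I}U_j$ is bad for $\pi_i$. By Lemma \ref{lem:bad}, a maximal disjoint collection of them covers $O(\log(2/\alpha))$ indices, and every such $I$ contains one of these indices. Therefore, with probability $1-O(M^{-1}\log(2/\alpha))>0$, a random set of $s$ indices contains no such pair $(i,I)$. After renumbering, we have $\pi_1,\ldots,\pi_s$ such that $W\setminus V(\pi_i)$ is not bad for $\pi_i$ for any $i$, where $W=\bigcup_{i\le s}V(\pi_i)$.

These matchings have a placement. Send $\kappa$ into the kernel of $H$. Every other edge of $\pi_i$ has an endpoint in $U_i$, and this endpoint has degree one in $\pi_1\cup\cdots\cup\pi_s$. So each remaining component of this union is a copy of some $K_{1,j}$ whose edges have distinct colours. All but $o(n)$ vertices of $H$ have $s$ distinct neighbours. Send the centres of the components to such vertices, on the correct sides and at pairwise distance at least $4$, and place each leaf by following its colour.

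Let $\cG_i$ be the witness for $\pi_i$. Define
\[F_i(a,b)=\frac{1_{\cG_i}(x_i)}{\mu(\cG_i(x_i[W]))}\]
when the denominator is at least $n^{-\delta}\alpha$, and $F_i(a,b)=0$ otherwise. This function is $(g_i,J_i)$-symmetric and bounded by $n^{R+1}$. By the definition of a piece, it satisfies the flatness hypothesis of Proposition \ref{prop:count} with parameters $(L,n^{2\delta})$. Its mean $\bar F_i$ is the indicator of an event of probability at least $1-1/(4s)-O(1/n)$. Hence $\E\prod_iF_i\ge3/4-o(1)$, and $\cF$ contains a copy of $H$. This proves the claim.

Now let $\kappa$ be any matching with $|\kappa|<t$. The claim, applied to a constant sequence, shows that $\kappa$ is not a piece. Take a maximal collection of pieces that contain $\kappa$ and are otherwise pairwise disjoint. They have at most $M'\ell$ edges outside $\kappa$, and every piece containing $\kappa$ contains one of these edges. Starting from $\kappa=\emptyset$ and branching $t$ times, we obtain at most $(M'\ell)^t$ matchings with the required property.
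\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:junta} and \ref{thm:turan}]
By increasing $C$, we may assume that $n$ is large. Take $R=r+t$. Apply Lemma \ref{lem:cover} to each pair $(\ell_j,\alpha_j)$ with $j\le R/\delta$, and let $\cJ_0$ be the union of the $(\log n)^{O(1)}$ resulting $t$-stars. A piece of $\cF\setminus\cJ_0$ is a piece of $\cF$ whose star is not contained in $\cJ_0$. So Lemma \ref{lem:piece} gives
\begin{equation}\label{eq:J0}\mu(\cF\setminus\cJ_0)<n^{-R}.\end{equation}
In particular $|\cF\setminus\cJ_0|\le\frac12\epsilon(n-t)!$. If $\epsilon\le n^{-\delta/3}$, we may take $\cJ=\cJ_0$.

Suppose that $\epsilon>n^{-\delta/3}$. For $\alpha\ge n^{-\delta}$, any matching $\pi$ of size $t$ with $\mu(\cF(\pi))\ge\alpha$ is a $(t,\alpha)$-piece. By Lemma \ref{lem:cover}, there are at most $C\log^C(2/\alpha)$ such matchings. Let $\beta=c\epsilon^2$ for a small constant $c>0$, and let $\cJ$ be the union of the $t$-stars in which $\cF$ has density at least $\beta$. Grouping dyadically, the densities of $\cF$ in the remaining stars of $\cJ_0$ sum to at most
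\[\sum_{j\ge0}2^{-j}\beta\,C\log^C(2^{j+2}/\beta)+n^{-\delta}(\log n)^{O(1)}\le\epsilon.\]
Each $t$-star has size $\frac12(n-t)!$, so $|\cF\setminus\cJ|\le\epsilon(n-t)!$. This proves Theorem \ref{thm:junta}. Taking $\epsilon=1$ gives the upper bound in Theorem \ref{thm:turan}, and a $t$-star gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Let $H$ be as in Theorem \ref{thm:exact}. We use the notation of Section \ref{sec:junta}, with $t=1$, $\zeta=1/2$ and $R=9s+1$.

\begin{lem}\label{lem:forest}
For $i\in[s]$, let $\pi_i$ be an $(\ell,\beta_i)$-piece of $\cF$. Suppose that the $\pi_i$ are edge-disjoint, and that their union is a forest in which every path has at most $s+1$ edges. Then $\cF$ contains a copy of $H$.
\end{lem}
\begin{proof}
Send one vertex of each tree to a vertex of $H$ on the same side, choosing these images far apart, and extend by following colours. As $H$ has no cycle of length at most $s+3$, this is a placement, and no vertex outside $\iota(W)$ has two neighbours in $\iota(W)$. So the matchings $x_i[W]$ are determined by the labels that $a$ and $b^{-1}$ give to disjoint sets of $O(1)$ vertices. Their joint law is therefore within $O(1/n)$, in total variation, of the product of its marginals.

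Let $\cG_i$ be the witnesses, and put $F_i=1_{\cG_i}(x_i)/\beta_i$. Then $\bar F_i$ is a function of $x_i[W]$ with values in $[0,n^\delta]$ and mean at least $1-O(n^{\delta-1})$. Hence $\E\prod_i\bar F_i\ge1-O(n^{s\delta-1})$, and Proposition \ref{prop:count} gives $\E\prod_iF_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
A copy of $H$ in $\cJ_{S,T}$ would have $s$ distinct edges in $S\times T$. These lie on $s$ vertices, so they contain a cycle of length at most $s$. Thus $\cJ_{S,T}$ is $H$-free. All these families have the same density, namely $(\lfloor s^2/4\rfloor+o(1))/n$.

Let $\cF$ be a largest $H$-free family, and let $E$ be the graph of all edges $e$ with $\mu(\cF(e))\ge n^{-\delta}$. Each such edge is an $(\ell,n^{-\delta})$-piece for every $\ell\ge1$. By Lemma \ref{lem:forest}, $E$ contains no forest with $s$ edges. By \eqref{eq:J0} we have $\mu(\cF)\le(|E|+o(1))/n$, so $|E|\ge\lfloor s^2/4\rfloor$.

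Glue the components of $E$ together at one left vertex of each. The result is a connected bipartite graph with at most $s$ vertices and at least $\lfloor s^2/4\rfloor$ edges, so it is $K_{\lfloor s/2\rfloor,\lceil s/2\rceil}$. For $s\ge4$ this graph has no cut vertex. Hence $E$ was already connected, and $E=S\times T$ with $S,T$ as in the theorem.

Put $\cX=\cF\setminus\cJ_{S,T}$ and $\cM=\cJ_{S,T}\setminus\cF$. By maximality, $|\cM|\le|\cX|$. Let $\pi_2,\ldots,\pi_s$ be the single edges of a spanning tree of $E$. If $\mu(\cX)\ge n^{-R}$, then $\cX$ has a piece $\pi_1$ by Lemma \ref{lem:piece}. This matching has no edge in $S\times T$, so adding it to the tree only creates pendant or isolated edges. Lemma \ref{lem:forest} then gives a copy of $H$ in $\cF$. Therefore $\mu(\cX)<n^{-R}$.

Finally, take $\pi_1=\emptyset$, and place $\pi_1,\ldots,\pi_s$ as in Lemma \ref{lem:forest}. Then $x_1$ is uniform in $A_n\setminus\cJ_{S,T}$, while $x_2,\ldots,x_s\in\cJ_{S,T}$. Whenever $x_1\in\cX$, some other $x_i$ must lie in $\cM$. Since $\Omega$ has density at least $n^{-s}$ in $A_n^2$,
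\[\mu(\cX)\le n^s\sum_{i=2}^s\E_{a,b\in A_n}1_{\cX}(ag_1b)1_{\cM}(ag_ib).\]
Split $1_{\cX}$ at level $D=4s$. Using \eqref{eq:proj} for the low levels and Lemma \ref{lem:char} with $N=1$ for the rest, we find that
\[\mu(\cX)\le sn^s\big(n^{8s}\mu(\cX)^2+O(n^{-s-1/4})\mu(\cX)\big)=o(1)\mu(\cX).\]
So $\cX$ is empty, and $\cF=\cJ_{S,T}$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conc}

Some logarithmic dependence on $\epsilon$ is needed in Theorem \ref{thm:junta}. Let $4\mid n$, and let $H=(\Id,g)$, where $g$ is an involution without fixed points. Fix $M$, and let $\cF$ consist of the $\sigma\in A_n$ such that $\sigma(1)\in[M]$ and, for each $w\in[M]\setminus\{\sigma(1)\}$, the number $\sigma^{-1}(w)$ is even exactly when $w>\sigma(1)$. If $\sigma,\tau\in\cF$ and $\sigma(1)\ne\tau(1)$, then $\sigma^{-1}\tau(1)$ and $\tau^{-1}\sigma(1)$ have different parities. So $\cF$ is $H$-free. It has density $(1+o(1))2^{1-M}$ in each of $M$ disjoint $1$-stars, so $\Omega(\log(1/\epsilon))$ stars may be required.

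We have not determined the constant in Theorem \ref{thm:turan} for general $H$. The example above suggests that it depends on the short cycles of $H$ in a delicate way. We have also kept $t$ fixed, whereas for forbidden intersection sizes $t$ may grow with $n$ \cite{KZ,KLS2}.

The main question left open concerns configurations of linear overlap, for which the conclusion of Theorem \ref{thm:mixing} gives no information. Suppose that any two members of $H$ disagree on at least $\epsilon n$ points, where $s$ and $\epsilon$ are fixed. Must every $H$-free subfamily of $A_n$ have density $o(1)$?

\end{document}
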